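\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{Tight contact structures and hypertrees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\'alm\'an and Mathews proved that the tight contact structures on the complement of the standard Seifert surface of a special alternating link are counted by the hypertrees of a plane bipartite graph. We give a short proof which uses no bypasses, no gluing theorem and no earlier results on hypertrees. By Eliashberg's uniqueness theorem for the ball, the dividing set in any one region of the graph may be ignored. The remaining combinatorics reduces to a single identity from the transportation problem.
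\end{abstract}

\section{Introduction}

\subsection{Overview}

This paper gives a short proof of the classification, due to K\'alm\'an and Mathews \cite{KM}, of tight contact structures on a family of sutured handlebodies.

Let $G \subset S^2 \subset S^3$ be a finite connected plane bipartite graph, with nonempty colour classes $V$ and $E$ and set of regions $R$. Multiple edges are allowed. Replacing each vertex by a disc in $S^2$, and each edge by a band with a negative (left-handed) half-twist, we get a Seifert surface $F_G$ for a special alternating link $L_G$. Let $M_G$ be $S^3$ cut open along $F_G$, and let $\T(M_G,L_G)$ be the set of isotopy classes of tight contact structures on $M_G$ with boundary dividing set $L_G$.

For a connected bipartite graph with classes $X$ and $Y$, a \emph{hypertree} of the hypergraph $(X,Y)$ is a function on $Y$ of the form $f_T(y) = \deg_T(y) - 1$, where $T$ is a spanning tree of the graph. We write $B_{(X,Y)}$ for the set of hypertrees. The result to be proved is the following.

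\begin{thm}[{\cite[thm.\ 1.1]{KM}}]
\label{thm:count}
For every such $G$, we have $|\T(M_G,L_G)| = |B_{(V,E)}| = |B_{(E,V)}|$.
\end{thm}

As in \cite{KM}, the count comes from an explicit bijection. A region $r$ has $2n_r$ corners, of which $n_r$ lie at vertices of $E$. Joining a point inside each region to those $n_r$ corners gives a bipartite graph $G_V$ with classes $E$ and $R$. Each region also contains a properly embedded disc $D_r \subset M_G$ with Legendrian boundary. Let $\rot_r(\xi)$ be the Euler number of $\xi$ over $D_r$, relative to the tangent field of $\partial D_r$.

\begin{thm}[{cf.\ \cite[thm.\ 1.2 and sec.\ 7]{KM}}]
\label{thm:bijection}
There is a bijection $f \mapsto \xi_f$ from $B_{(E,R)}$ to $\T(M_G,L_G)$ such that
\[
\rot_r(\xi_f) = 2f(r) + 1 - n_r \quad \text{for all } r \in R.
\]
Each $\xi_f$ extends to a tight contact structure on $S^3$.
\end{thm}

The original proof applies Honda's gluing theorem \cite{Ho02}, which reduces the problem to a study of bypass moves between dividing sets on the discs $D_r$. An induction on the valences of the negative regions moves any tight configuration to one which hugs a spanning tree of $G_V$. Trees with the same hypertree are then connected using K\'alm\'an's bijection between hypertrees and arborescences \cite[thm.\ 10.1]{Ka13}, together with Mathews' decomposition of contact cylinders into bypasses \cite{Ma10}. The passage from $B_{(E,R)}$ to the hypertrees of $G$ is quoted from work of K\'alm\'an \cite{Ka13} and Postnikov \cite{Po09}.

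We keep from \cite{KM} the discs $D_r$, the tree-hugging curves and the calculation of their Euler numbers. The idea of embedding the contact structures in $S^3$ is also theirs; it comes after the classification in \cite{KM}, whereas here it is the source of tightness. None of the results in the previous paragraph is assumed. Three observations take their place.
\begin{itemize}
\item All but one of the discs $D_r$ already cut $M_G$ into a ball. So the dividing set on any one disc can be changed at will, as long as the whole curve stays connected (lemma \ref{lem:one_disc}).
\item With that freedom, one change in each disc makes the curve hug a tree (lemma \ref{lem:hug}).
\item Spanning trees with a given hypertree are solutions of one transportation problem. The identity (\ref{eq:cost}) comparing their costs shows both that they give the same contact structure and that transposing a hypergraph preserves the number of hypertrees (proposition \ref{prop:pivot}).
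\end{itemize}

The method behind the third observation is classical. It is the simplex method, applied to transportation polytopes of the kind studied by Balinski \cite{Ba74} and Balinski--Rispoli \cite{BR93}, where degree sequences of trees are called signatures; see also \cite{Ba84, LR15}. The equality $|B_{(X,Y)}| = |B_{(Y,X)}|$ is Postnikov's \cite[sec.\ 12]{Po09}, and our proof of it is an elementary form of his argument for a regular triangulation of the root polytope. On the contact side, a related theorem of Lambert-Cole and O'Donnol \cite{LO} says that planar Legendrian graphs in the standard $S^3$ are determined by their oriented ribbons and rotation numbers. We do not use it.

\subsection{Organisation of the paper}

Section \ref{sec:contact} states the standard facts of convex surface theory on which the proof rests. Section \ref{sec:hypertrees} proves what we need about hypertrees. Theorems \ref{thm:count} and \ref{thm:bijection} are proved in section \ref{sec:main}. Section \ref{sec:properties} relates them to the results of \cite{KM} on Euler classes and contact invariants.

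\section{Background on contact topology}
\label{sec:contact}

\subsection{Convex surfaces}

Contact structures are positive and cooriented. An oriented surface $\Sigma$ in a contact 3-manifold $(M,\xi)$ is \emph{convex} if some contact vector field is positively transverse to it. If $t$ is the flow coordinate, then near $\Sigma$ we have $\xi = \ker(\beta + u\,dt)$, for a 1-form $\beta$ and a function $u$ on $\Sigma$ with
\begin{equation}
\label{eq:contact}
u\,d\beta + \beta \wedge du > 0.
\end{equation}
Conversely, any such pair defines a $t$-invariant contact structure on $\Sigma \times \R$. The \emph{dividing set} is $\{u=0\}$, and the \emph{signed regions} are $\Sigma_\pm = \{\pm u > 0\}$.

We call $\Sigma$ \emph{standard} along a boundary component $C$ if near $C$ there are positive coordinates $(\theta,s,t)$, with $\theta \in \R/2\pi n\Z$ for some $n \geq 1$, in which $\Sigma \subset \{t=0\}$, $C = \{s=t=0\}$, and $\xi$ is the kernel of
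\begin{equation}
\label{eq:standard}
\sin\theta\,ds + \cos\theta\,dt.
\end{equation}
Convex surfaces will be standard along their boundary, with $\partial_t$ as the contact vector field there.

We use the following facts. We also use that a contact vector field defined near a compact set extends globally, by cutting off its Hamiltonian.
\begin{itemize}
\item[(C1)] \emph{Genericity} \cite[prop.\ 3.1]{Ho00}. A properly embedded compact oriented surface which is standard along its boundary becomes convex after a small isotopy fixed near the boundary. The contact vector field can be taken to extend $\partial_t$.

\item[(C2)] \emph{Flexibility} \cite{Gi91}, \cite[thm.\ 3.4]{Ho00}. Let $\xi'$ be a second contact structure defined near a closed or properly embedded surface $\Sigma$. Suppose $\Sigma$ is convex for both $\xi$ and $\xi'$, with the same standard form near $\partial\Sigma$, and with signed regions which are isotopic relative to $\partial\Sigma$. Then an isotopy supported near $\Sigma$ and away from $\partial M$ makes $\xi$ equal to $\xi'$ near $\Sigma$.

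\item[(C3)] \emph{Giroux's criterion} \cite[thm.\ 3.5]{Ho00}. A convex sphere in a tight contact manifold has connected dividing set.

\item[(C4)] \emph{Edge-rounding} \cite[lem.\ 3.11]{Ho00}. Suppose two convex faces meet at a corner $\{s=t=0\}$ of the model (\ref{eq:standard}), one lying in $\{t=0\}$ and the other in $\{s=0\}$. Their dividing sets there are $\{\cos\theta=0\}$ and $\{\sin\theta=0\}$ respectively. Rounding the corner gives a convex surface, on which each dividing curve of one face is joined to a neighbouring one of the other by a quarter-turn of a left-handed helix. (For the handedness, note that (\ref{eq:standard}) takes the value $\sin(\theta+\phi)$ on the normal vector $\cos\phi\,\partial_s + \sin\phi\,\partial_t$.)

\item[(C5)] \emph{Euler numbers} \cite{Kan98}, \cite[sec.\ 4.2]{Ho00}. The Euler number of $\xi$ over a convex disc $\Sigma$, relative to the tangent field of $\partial\Sigma$, is $\chi(\Sigma_+) - \chi(\Sigma_-)$.

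\item[(C6)] \emph{The sphere and the ball.} The standard contact structure on $S^3$ is tight \cite{Be83}, and its equatorial sphere is convex with connected dividing set. Two tight contact structures on a 3-ball which agree near the boundary are isotopic relative to the boundary \cite[thm.\ 2.1.3]{El92}.
\end{itemize}

To define $\T(M,L)$ for a sutured manifold $(M,L)$, one fixes a contact structure near $\partial M$ making $\partial M$ convex with dividing set $L$, and takes its tight extensions up to isotopy relative to $\partial M$. Up to bijection, the result does not depend on the structure fixed \cite[prop.\ 4.2]{Ho00}. Nor does it depend on the orientation of $L$, since we may reverse coorientations.

\subsection{Prescribing a dividing set}

The next lemma is Giroux's construction of invariant contact forms \cite{Gi91}. We include the proof because we want the form to be standard along the boundary.

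\begin{lem}
\label{lem:form}
Let $\gamma$ be a union of disjoint properly embedded arcs which cuts a compact oriented surface $\Sigma$ into discs. Let $u$ be a function with zero set $\gamma$ and $du \neq 0$ along $\gamma$. Suppose each boundary component is $\{s=0\}$ in positive coordinates $(\theta,s)$ as above, in which $u = \cos\theta$. Then there is a 1-form $\beta$ satisfying (\ref{eq:contact}) and equal to $\sin\theta\,ds$ near $\partial\Sigma$.
\end{lem}

\begin{proof}
Extend $\sin\theta\,ds$ to a form $\beta$ near $\gamma$ with $\beta \wedge du > 0$ along $\gamma$. Then (\ref{eq:contact}) holds near $\gamma \cup \partial\Sigma$. Away from $\gamma$, condition (\ref{eq:contact}) says that $\lambda = \beta/u$ satisfies $d\lambda > 0$.

For small $\delta>0$, each component $P$ of $\{|u| \geq \delta\}$ is a disc, and $\lambda$ is already defined near $\partial P$. It vanishes along the sides of $P$ in $\partial\Sigma$. It is positive along the other sides, because $\beta \wedge du > 0$ there. Hence $\int_{\partial P}\lambda > 0$, and we may extend $d\lambda$ from a thin collar of $\partial P$ to an area form on $P$ with total area $\int_{\partial P}\lambda$. This area form has a primitive which agrees with $\lambda$ near $\partial P$. Multiplying the primitive by $u$ extends $\beta$ over $P$.
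\end{proof}

\section{Hypertrees and trinities}
\label{sec:hypertrees}

\subsection{The trinity of a plane graph}
\label{sec:trinity}

Following \cite{Ka13, KM}, we call the vertices in $V$ violet and those in $E$ emerald, and we identify each region $r \in R$ with a red point inside it. Joining each red point to all corners of its region triangulates $S^2$. This triangulation, the \emph{trinity} of $G$, is made up of three bipartite graphs: $G$ on $V \cup E$, $G_V$ on $E \cup R$, and $G_E$ on $V \cup R$.

The regions of each of these graphs are the open stars of the vertices of the remaining colour. These are discs, so all three graphs are connected, and each has the same triangulation as its trinity.

\subsection{Pivoting spanning trees}

Let $H$ be a finite connected bipartite graph, not necessarily planar, with nonempty classes $X$ and $Y$. Let $T$ be a spanning tree, and let $\eps \notin T$ be an edge with endpoint $y \in Y$. The cycle in $T \cup \eps$ has exactly one other edge at $y$. Exchanging that edge for $\eps$ gives a spanning tree with the same hypertree. We call this a \emph{pivot} at $y$.

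\begin{prop}
\label{prop:pivot}
\
\begin{enumerate}
\item[(i)] Any two spanning trees with the same hypertree in $B_{(X,Y)}$ can be taken to a common tree by pivots.
\item[(ii)] $|B_{(X,Y)}| = |B_{(Y,X)}|$.
\end{enumerate}
\end{prop}

\begin{proof}
Give the edges costs $c(\eps)$ which are distinct powers of $2$. For a spanning tree $T$, choose a function $p$ on the vertices so that $c(\eps) = p(x) + p(y)$ for each edge $\eps = xy$ of $T$. For every edge $\eps = xy$ of $H$, put
\[
c_T(\eps) = c(\eps) - p(x) - p(y).
\]
This vanishes on $T$. For $\eps \notin T$ it is the alternating sum of the costs around the cycle in $T \cup \eps$, so it is nonzero and independent of $p$. Call $T$ \emph{optimal} if $c_T(\eps) > 0$ for all $\eps \notin T$.

For $\eps \in T$, let $w_T(\eps) \geq 1$ be the number of vertices of $Y$ in the component of $T \setminus \eps$ containing the $Y$-endpoint of $\eps$. Put $w_T(\eps) = 0$ for $\eps \notin T$. The branches of $T$ at a vertex $x \in X$ partition $Y$. At a vertex $y \in Y$ the branches partition $Y \setminus \{y\}$, and the branch through $\eps$ contains $|Y| - w_T(\eps)$ vertices of $Y$. Therefore
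\begin{equation}
\label{eq:margins}
\sum_{\eps \ni x} w_T(\eps) = |Y|, \qquad \sum_{\eps \ni y} w_T(\eps) = |Y|\,f_T(y) + 1.
\end{equation}

Set $C(T) = \sum_\eps c(\eps)\,w_T(\eps)$, and suppose $f_{T'} = f_T$. By (\ref{eq:margins}), the function $w_{T'} - w_T$ sums to zero at each vertex. Hence we may replace $c$ by $c_T$ in $\sum_\eps c(\eps)(w_{T'}(\eps) - w_T(\eps))$, which gives
\begin{equation}
\label{eq:cost}
C(T') - C(T) = \sum_{\eps \in T' \setminus T} c_T(\eps)\,w_{T'}(\eps).
\end{equation}

If $T$ is not optimal, pivot in an edge $\eps$ with $c_T(\eps) < 0$. The sum in (\ref{eq:cost}) then has a single term, which is negative, so $C$ decreases. Thus pivots take every tree to an optimal one. If $T$ is optimal, then (\ref{eq:cost}) shows that $C(T') > C(T)$ for every other tree $T'$ with the same hypertree. So each hypertree belongs to exactly one optimal tree, and (i) follows.

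In particular, $|B_{(X,Y)}|$ is the number of optimal trees. The definition of optimality is symmetric in $X$ and $Y$, which gives (ii).
\end{proof}

\section{Contact structures on the graph complement}
\label{sec:main}

\subsection{From graph to curves on the sphere}

Let $W$ be a closed regular neighbourhood of $G$ in $S^2$. The closure of $S^2 \setminus W$ consists of one disc $D_r$ in each region $r$. Across each edge of $G$ draw a properly embedded arc of $W$, which we call a \emph{rung}. The rungs cut $W$ into discs, one around each vertex, and we give each the colour of its vertex. This divides $\partial D_r$ into $2n_r$ arcs, alternately violet and emerald. The $n_r$ edges of $G_V$ at $r$ leave $D_r$ through the emerald arcs, one through each.

\begin{defn}
A \emph{tour} is a simple closed curve $\Gamma \subset S^2$ whose intersection with $W$ is the union of the rungs.
\end{defn}

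We consider tours up to isotopy fixing $W$, so there are finitely many. They correspond to the tight configurations of \cite{KM}. A tour crosses each edge of the connected graph $G$ once, so it separates $V$ from $E$. The closed disc it bounds which contains $E$ is its \emph{emerald side}.

Let $T$ be a subgraph of $G_V$ containing all the vertices. It has a regular neighbourhood $U_T \subset S^2$ which meets $W$ in the emerald discs, and which meets each $D_r$ in
\begin{itemize}
\item a \emph{star}, that is, a disc around $r$ with one arm running to each emerald arc crossed by $T$; and
\item a thin half-disc along each of the other emerald arcs.
\end{itemize}
The surface $U_T$ is a disc exactly when $T$ is a spanning tree. In that case $\Gamma_T = \partial U_T$ is a tour, which is called \emph{tree-hugging} in \cite{KM}.

\subsection{A model for the sutured manifold}

Identify a neighbourhood of $S^2$ in $S^3$ with $S^2 \times \R$, with second coordinate $t$. Near each $\partial D_r$ choose positive coordinates $(\theta,s)$ on $S^2$, with $\theta \in \R/2\pi n_r\Z$, so that $D_r$ is given by $s \geq 0$ and the violet arcs by $s=0$, $\cos\theta \geq 0$. We draw each tour so that it is $\{\cos\theta = 0\}$ near $\partial W$.

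\begin{prop}
\label{prop:model}
There are a number $h>0$, and for each tour $\Gamma$ a tight contact structure $\xi_\Gamma$ on $S^3$, with the following properties.
\begin{enumerate}
\item[(i)] On $S^2 \times [-2h,2h]$ the structure $\xi_\Gamma$ is $t$-invariant, with dividing set $\Gamma$ and with the emerald side negative.
\item[(ii)] Near $W \times [-h,h]$ all the $\xi_\Gamma$ equal one contact structure $\eta$, which is given by (\ref{eq:standard}) near $\partial W \times [-h,h]$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply lemma \ref{lem:form} once to $W$ and its rungs, with $u$ negative at the emerald vertices. Given $\Gamma$, apply it also to each $D_r$ and the arcs $\Gamma \cap D_r$, with $u$ negative on the emerald side. The resulting forms all equal (\ref{eq:standard}) near $\partial W$. So they fit together to give a $t$-invariant contact structure on $S^2 \times \R$ with dividing set $\Gamma$.

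Since $\Gamma$ is connected, (C2) and (C6) let us isotope the standard structure on $S^3$ to agree with this one near $S^2$. Call the result $\xi_\Gamma$. There are finitely many tours, so one $h$ serves for all.
\end{proof}

Let $N \subset W \times [-h,h]$ be obtained by rounding the corners. Before rounding, the top and bottom faces are convex for $\eta$, and are divided by the rungs. The wall $\partial W \times [-h,h]$ is convex with respect to $\partial_s$. It is divided by the vertical segments $\{\sin\theta = 0\}$, one over the middle of each coloured arc.

By (C4), $\partial N$ is convex, and on the tube around each edge of $G$ its dividing set has two strands. Each runs from one end of the tube to the other while making a left-handed half-turn, one passing above the edge and the other below. At each corner of each region, a vertical segment joins a strand of one edge to a strand of the next. So the dividing set is $L_G$, and $N$ is a thickening of $F_G$.

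We may therefore take $M_G = S^3 \setminus \Int N$, with $\eta$ as the fixed contact structure near $\partial M_G$. The discs $D_r$ are properly embedded in $M_G$ and standard along their boundaries. Each $\xi_\Gamma$ restricts to a tight contact structure on $(M_G,L_G)$, whose class we denote by $[\xi_\Gamma] \in \T(M_G,L_G)$.

\subsection{Tours of tight contact structures}

Say that a contact structure on $(M_G,L_G)$ \emph{induces} the tour $\Gamma$ if each $D_r$ is convex with dividing set $\Gamma \cap D_r$. For example, $\xi_\Gamma$ induces $\Gamma$.

\begin{lem}
\label{lem:tour}
Every tight contact structure $\xi$ on $(M_G,L_G)$ is isotopic to one which induces a tour.
\end{lem}

\begin{proof}
By (C1) we may assume that the discs $D_r$ are convex. Extend $\xi$ over $N$ by $\eta$. The contact vector fields near the discs agree with $\partial_t$ near $N$, and together these extend to a contact vector field $Z$ on $S^3$. Thus $S^2$ is convex, with a dividing set $\Gamma$ which meets $W$ in the rungs. We must show that $\Gamma$ is connected.

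The field $Z$ crosses the separating sphere $S^2$ always in the same direction, so no flow line meets $S^2$ twice. Every point of $N$ flows to $S^2$, forwards or backwards, in time at most $h$. Hence the time-$2h$ flow carries $S^2$ off $N$. The image is a convex sphere in the tight manifold $M_G$, divided by the image of $\Gamma$. By (C3), $\Gamma$ is connected.
\end{proof}

\begin{lem}
\label{lem:one_disc}
If two tight contact structures on $(M_G,L_G)$ induce tours which agree outside one disc $D_{r_0}$, then they are isotopic.
\end{lem}

\begin{proof}
By (C2) we may assume that the two structures agree near $\partial M_G$ and near every $D_r$ with $r \neq r_0$. The union of $N$ and these discs is the disc $S^2 \setminus \Int D_{r_0}$, thickened along $W$. So the complement in $S^3$ of a small open regular neighbourhood of this union is a ball. The two structures are tight on that ball and agree near its boundary, and (C6) applies.
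\end{proof}

\subsection{From tours to spanning trees}

\begin{lem}
\label{lem:hug}
Every tour is joined to a tree-hugging tour by a sequence of tours, each differing from the previous one in only one disc $D_r$.
\end{lem}

\begin{proof}
Let $U$ be the emerald side of the tour, and fix $r$. The disc $U$ meets $\partial D_r$ in the emerald arcs, and these cut $U$ into smaller discs. Let $U_1, \ldots, U_k$ be those lying outside $D_r$. They are pairwise disjoint, and each has at least one emerald arc of $\partial D_r$ on its boundary. Choose one such arc for each $U_i$.

Replace $U \cap D_r$ by the star with arms running to the chosen arcs, together with half-discs along the other emerald arcs. The new surface consists of $k$ disjoint discs, each joined to the centre of the star by a single arm. It is therefore a disc, and its boundary is a tour which agrees with the old one outside $D_r$.

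After doing this once for each $r$, the emerald side has the form $U_T$. It is a disc, so $T$ is a spanning tree.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of theorem \ref{thm:bijection}]
Given $f \in B_{(E,R)}$, choose a spanning tree $T$ of $G_V$ with $f_T = f$, and put $\xi_f = [\xi_{\Gamma_T}]$. By construction it extends to a tight contact structure on $S^3$.

\emph{The map is well defined.} A pivot at a red vertex $r$ changes $\Gamma_T$ only in $D_r$, so by lemma \ref{lem:one_disc} it does not change $[\xi_{\Gamma_T}]$. By proposition \ref{prop:pivot}(i), $\xi_f$ is independent of $T$.

\emph{The map is surjective.} By lemmas \ref{lem:tour} and \ref{lem:one_disc}, every element of $\T(M_G,L_G)$ is $[\xi_\Gamma]$ for some tour $\Gamma$. By lemmas \ref{lem:hug} and \ref{lem:one_disc}, we may take $\Gamma$ to be tree-hugging.

\emph{The map is injective.} The $n_r$ arcs of $\Gamma_T \cap D_r$ cut $D_r$ into $n_r+1$ discs. The negative ones are the star and $n_r - \deg_T(r)$ half-discs, making $n_r - f(r)$ in all. The other $f(r)+1$ are positive. By (C5),
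\[
\rot_r(\xi_f) = 2f(r) + 1 - n_r.
\]
These numbers are invariant under isotopy relative to $\partial M_G$, and they determine $f$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:count}]
Exchanging the two colour classes of $G$ only reverses the orientation of $L_G$. So theorem \ref{thm:bijection} gives
\[
|B_{(E,R)}| = |\T(M_G,L_G)| = |B_{(V,R)}|.
\]
This holds for every connected plane bipartite graph. Apply it to $G_E$, which by section \ref{sec:trinity} has colour classes $V$ and $R$, regions $E$, and the same trinity as $G$. We get $|B_{(R,E)}| = |B_{(V,E)}|$. Using proposition \ref{prop:pivot}(ii) for $G_V$ and for $G$, we conclude that
\[
|\T(M_G,L_G)| = |B_{(E,R)}| = |B_{(R,E)}| = |B_{(V,E)}| = |B_{(E,V)}|. \qedhere
\]
\end{proof}

\section{Further properties of the contact structures}
\label{sec:properties}

For completeness we recall how theorems 1.2 and 1.3 of \cite{KM} follow from theorem \ref{thm:bijection}. These deductions are the ones in \cite[sec.\ 7]{KM}.

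\subsection{Euler classes}

Fix a nowhere-zero section $\sigma$ of $\eta$ over the handlebody $N$. The relative Euler class $e(\xi,\sigma) \in H^2(M_G,\partial M_G)$ takes on $D_r$ the value $\rot_r(\xi)$ plus a constant independent of $\xi$. The group $H^2(M_G,\partial M_G)$ is free abelian and the discs $D_r$ generate $H_2(M_G,\partial M_G)$, so these values determine the class. Hence $f \mapsto e(\xi_f,\sigma)$ is an affine bijection from $B_{(E,R)}$ onto the set of Euler classes of tight contact structures.

\subsection{Contact invariants}

The sutured Floer homology $SFH(-M_G,-L_G)$ is nonzero in exactly $|B_{(E,R)}|$ spin-c structures, and is isomorphic to $\Z$ in each \cite{FJR11, JKR12}. Since $\xi_f$ extends to the standard structure on $S^3$, the gluing map of \cite{HKM08} sends its contact invariant to a generator of $\widehat{HF}(-S^3) \cong \Z$. That invariant therefore generates the summand given by the spin-c structure of $\xi_f$. Distinct Euler classes give distinct spin-c structures, so each nonzero summand arises from exactly one tight contact structure.

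\end{document}
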